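\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}\begin{mdresult}}{\end{mdresult}\end{mdframed}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Greedy}{\textnormal{\textsc{Greedy-Order}}}
\newcommand{\Rounds}{\textnormal{\textsc{$r$-Round-Greedy}}}

\title{Greedy Suffices for Stochastic Submodular Cover\\ with Limited Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of stochastic submodular cover consists of $m$ independent random items with costs in $\{1,\ldots,C\}$ and a monotone submodular function. Items are bought and observed until the function attains its maximum value $Q$. Agarwal, Assadi and Khanna proved that $r$ rounds of adaptivity are enough to come within a factor $O(r\,Q^{1/r}\log Q\log(mC))$ of the best fully adaptive algorithm. Ghuge, Gupta and Nagarajan later gave a simpler algorithm with ratio $O(Q^{1/r}\log Q)$.

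We give a short proof of the theorem of Agarwal, Assadi and Khanna, with the better ratio $r\,Q^{1/r}(3+2\ln(mC))$. Every round uses the ordinary greedy order, by expected marginal gain per unit cost. The analysis consists of one lemma, a harmonic sum, and Markov's inequality. As a supplement, we show that a reweighted greedy order has ratio $32\,r\,Q^{1/r}$, which is optimal up to a constant factor for every fixed $r$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Submodular cover asks for a cheapest set of items on which a monotone submodular function attains its maximum value $Q$. It generalizes set cover, and Wolsey~\cite{Wol82} showed that the greedy algorithm approximates it within $1+\ln Q$. In the stochastic version, each item is a random variable whose value is revealed only after the item is bought. It then matters a great deal whether the algorithm may react to what it sees: fixing the order of the items in advance can cost a factor $\Omega(Q)$~\cite{GV06}.

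Agarwal, Assadi and Khanna~\cite{AAK19} showed that this loss falls to $Q^{1/r}$, up to logarithmic factors, if the order may be chosen $r$ times. Their proof, and the later one of Ghuge, Gupta and Nagarajan~\cite{GGN21}, both design the order around the event that the current round has not yet ended, and both analyze the optimum conditioned on this event. We show that this is unnecessary. One can run Wolsey's greedy algorithm on the expected value of the function and keep track of a single unconditional expectation.

\subsection{Problem Statement}\label{sec:problem}

We use the model of~\cite{AAK19}. Let $E$ be a finite set, and let $f:2^E\to\mathbb{Z}_{\ge0}$ be monotone and submodular with $Q:=f(E)\ge1$. There are $m$ \emph{items}. Item $i$ has a cost $c_i\in\{1,\ldots,C\}$ and a random value $X_i\in E$. The values are independent, their distributions are known, and $f(\{X_1,\ldots,X_m\})=Q$ always. Picking item $i$ costs $c_i$ and reveals $X_i$. An algorithm must pick items until the set $R$ of revealed values has $f(R)=Q$, and it aims to minimize its expected cost. In the special case of \emph{stochastic set cover}, each value is a subset of a universe of size $Q$, and $f$ is the size of the union.

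\begin{itemize}
\item An \textbf{adaptive} algorithm may use all the values seen so far to choose its next item.
\item An \textbf{$r$-round adaptive} algorithm starts each round $k\in[r]$ by fixing an order of the unpicked items and an integer threshold $\tau_k$, using the values seen in earlier rounds. It then picks items in this order until $f(R)\ge\tau_k$. For $r=1$ it is called \textbf{non-adaptive}.
\end{itemize}

\paragraph{Adaptivity gap.} Let $\OPT$ be an optimal adaptive algorithm, which we may take to be deterministic, and let $\opt:=\Ex[\cost(\OPT)]$. The \emph{$r$-round adaptivity gap} is the worst-case ratio of the expected cost of the best $r$-round algorithm to $\opt$.

\subsection{Our Contributions}\label{sec:results}

Our main contribution is a short proof of the following statement.

\begin{result}[\textbf{Main Result}]\label{res:main}
For every integer $r\ge1$, using the greedy order in each round gives an $r$-round adaptive algorithm of expected cost at most $r\,Q^{1/r}(3+2\ln(mC))\cdot\opt$. At the loss of a factor $2$, the algorithm runs in polynomial time for polynomially bounded costs.
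\end{result}

This implies the bound $O(r\,Q^{1/r}\log Q\log(mC))$ of~\cite[Theorem~3]{AAK19}. It also implies the version without the factor $r$ stated in~\cite[Result~1]{AAK19}. Indeed, if $r$ exceeds $r':=1+\lfloor\ln Q\rfloor$, we can use only $r'$ rounds, and $Q^{1/r'}\le e$.

Result~\ref{res:main} is incomparable with the bound $O(Q^{1/r}\log Q)$ of~\cite{GGN21}. A refinement of the proof gives a bound on the gap that implies both, again after capping the number of rounds at $r'$.

\begin{result}\label{res:tight}
For every integer $r\ge1$, the $r$-round adaptivity gap is at most $32\,r\,Q^{1/r}$.
\end{result}

The gap is $\Omega(Q^{1/r}/r^3)$ even for stochastic set cover~\cite[Theorem~4]{AAK19}. Hence it is $\Theta(Q^{1/r})$ for each fixed $r$. To our knowledge this is new even for $r=1$. Result~\ref{res:tight} is not needed for Result~\ref{res:main}.

\subsection{Related Work}\label{sec:related}

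Goemans and Vondr\'ak~\cite{GV06} placed the one-round gap of stochastic set cover between $\Omega(Q)$ and $O(Q^2)$. With full adaptivity, the adaptive greedy algorithm has ratio $O(\log Q)$~\cite{INZ16}, and in fact $1+\ln Q$~\cite{HKP21}.

We know of two earlier proofs for $r$ rounds. The one in~\cite{AAK19} analyzes a greedy subroutine through a linear program and runs it on many sampled realizations. It iterates this to shrink the expected deficit, and then repeats the whole construction in phases, each conditioned on the failure of the previous ones. The proof in~\cite{GGN21} is the simplest that we know. It orders the items by a normalized score that counts only realizations on which the round is still running. Its analysis compares non-completion probabilities at doubling cost scales and separates good realizations from bad ones. It also uses a variant of the sampling lemma of~\cite{AAK19} and the adaptivity gap theorem for stochastic submodular maximization~\cite{BSZ19}. Our proof of Result~\ref{res:main} has no linear program, no phases or scales, and no conditioning inside a round, and it does not use any result on maximization.

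Several of our ingredients are borrowed. The telescoping sum over independent samples comes from~\cite[Section~4.2]{AAK19}. The geometric thresholds and the way we use independence are also found in that paper. The greedy rule for the expected value appears in~\cite{ANS08} and as the subroutine of~\cite{AAK19}. The quantity we bound in Theorem~\ref{thm:order} is the min-sum objective of~\cite{FLT04,SG08}. The new step is to extract from the sampling argument a lower bound on one step of the plain greedy rule that is \emph{quadratic} in the expected deficit, and to pair it with Markov's inequality at every position of the order. The ideas behind Result~\ref{res:tight} are credited in Section~\ref{sec:tight}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the idea. Sections~\ref{sec:order} and~\ref{sec:rounds} contain the complete proof of Result~\ref{res:main}. Section~\ref{sec:tight} proves Result~\ref{res:tight}.

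\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Let $M:=mC$, an upper bound on the total cost of all items. For $S,T\subseteq E$, write $f_S(T):=f(S\cup T)-f(S)$, and call $\Delta(S):=Q-f(S)$ the \emph{deficit} of $S$. For $A\subseteq[m]$, let $X_A:=\{X_i:i\in A\}$. The \emph{expected deficit} of $A$ and the \emph{expected gain} of an item $i\notin A$ are
\[
d(A):=\Ex[\Delta(X_A)],\qquad g_A(i):=\Ex[f_{X_A}(X_i)]=d(A)-d(A\cup\{i\}).
\]

\paragraph{Submodular functions.} We need only the following standard properties.

\begin{fact}\label{fact:dim}
If $S\subseteq S'$, then $f_S(T)\ge f_{S'}(T)\ge0$ for every $T$.
\end{fact}

\begin{fact}\label{fact:sub}
For every $S$, the function $f_S$ is monotone and submodular, and $f_S(\bigcup_\ell T_\ell)\le\sum_\ell f_S(T_\ell)$.
\end{fact}

\section{Technical Overview}\label{sec:overview}

Consider stochastic set cover, and suppose that the items in $A$ miss element $u$ with probability $q_u$. Then $d(A)=\sum_uq_u$. The items that $\OPT$ picks outside $A$ must cover $u$ with probability at least $q_u$. If we add their values to an \emph{independent} copy of $X_A$, we therefore gain at least $\sum_uq_u^2\ge d(A)^2/Q$ elements in expectation. These items have expected cost at most $\opt$, so some single item gains at least $d(A)^2/(Q\cdot\opt)$ per unit cost. Lemma~\ref{lem:item} shows the same for every submodular function, up to a factor $2$.

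This rate is poor when $d(A)$ is small, but then the next item is rarely paid for. A round that stops once the deficit is below $\theta$ continues past $A$ with probability at most $d(A)/\theta$. This cancels one of the two factors $d(A)$. What remains is the usual harmonic sum of the greedy algorithm, multiplied by $Q/\theta$. Lowering $\theta$ by a factor $Q^{1/r}$ in each round then gives the result.

\section{The Non-Adaptive Greedy Order}\label{sec:order}

The following order is computed from the distributions alone, without picking any item.

\begin{mdframed}
$\Greedy$. Start with $A=\emptyset$. While $A\ne[m]$, take an item $i\notin A$ that maximizes $g_A(i)/c_i$, place it next in the order, and add it to $A$.
\end{mdframed}

\begin{theorem}\label{thm:order}
Number the items according to $\Greedy$, and let $d_j:=d([j-1])$ be the expected deficit just before item $j$. Then
\[
\sum_{j=1}^mc_jd_j\le(3+2\ln M)\cdot Q\cdot\opt.
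\]
\end{theorem}

\subsection{An Item with Large Expected Gain}

\begin{lemma}\label{lem:item}
Let $A\subseteq[m]$ have $d:=d(A)>0$. Then
\[
\rho:=\max_{i\notin A}\frac{g_A(i)}{c_i}\ \ge\ \frac{d^2}{2Q\cdot\opt}.
\]
\end{lemma}

\begin{proof}
Let $S:=X_A$, and let $T$ be the set of values of the items outside $A$ that $\OPT$ picks. Since $S\cup T$ contains every value that $\OPT$ sees, $f(S\cup T)=Q$. Let $(S_1,T_1),(S_2,T_2),\ldots$ be independent copies of the pair $(S,T)$. We bound $\gamma:=\Ex[f_{S_1}(T_2)]$ from both sides.

\emph{Upper bound.} Let $w_i$ be the probability that $\OPT$ picks $i$. Whether it does so is determined by the values of the other items, and is thus independent of $X_i$. By Fact~\ref{fact:sub}, for every fixed $R\subseteq E$,
\begin{equation}\label{eq:upper}
\Ex[f_R(T)]\le\sum_{i\notin A}w_i\Ex[f_R(X_i)].
\end{equation}
Averaging over $R$ distributed as $X_A$ gives $\gamma\le\sum_{i\notin A}w_i\,g_A(i)\le\rho\sum_iw_ic_i=\rho\cdot\opt$.

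\emph{Lower bound.} Let $U_k:=T_1\cup\cdots\cup T_{k-1}$. Using Fact~\ref{fact:dim}, then $f(S_k\cup T_k)=Q$, then Fact~\ref{fact:sub},
\begin{equation}\label{eq:lower}
f_{U_k}(T_k)\ \ge\ f_{S_k\cup U_k}(T_k)\ =\ \Delta(S_k)-f_{S_k}(U_k)\ \ge\ \Delta(S_k)-\sum_{\ell<k}f_{S_k}(T_\ell).
\end{equation}
Sum this over $k=1,\ldots,N$ and take expectations. The left side telescopes to at most $Q$, so
\[
Q\ge Nd-\binom N2\gamma.
\]
For $N=\lceil2Q/d\rceil$ we have $Q\le Nd/2$, and hence $\gamma\ge d/(N-1)\ge d^2/(2Q)$.
\end{proof}

\begin{example}
A variant of the instance of~\cite{GV06} shows that the square is necessary. Split a universe of size $Q$ into blocks of size $d$, and let all costs be $1$. Item $1$ covers everything except a uniformly random block, and each block is covered by one further item. Then $\opt\le2$ and $d(\{1\})=d$, but $g_{\{1\}}(i)=d^2/Q$ for every $i\ne1$.
\end{example}

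\subsection{Proof of Theorem~\ref{thm:order}}

We may assume $d_1>0$, so that $\opt\ge1$. Note that $Q\ge d_1\ge\cdots\ge d_{m+1}=0$. Item $j$ attains the maximum in Lemma~\ref{lem:item} for $A=[j-1]$, and its expected gain is $d_j-d_{j+1}$. So whenever $d_j>0$,
\begin{equation}\label{eq:step}
c_jd_j\le2Q\cdot\opt\cdot\frac{d_j-d_{j+1}}{d_j}.
\end{equation}
Sum~\eqref{eq:step} over the indices with $d_j\ge Q/M$, which form a prefix. For the last of them the fraction is at most $1$. For each earlier one it is at most $\ln(d_j/d_{j+1})$, and these logarithms add up to at most $\ln M$. The prefix therefore contributes at most $2(1+\ln M)\,Q\cdot\opt$. The remaining indices contribute at most $M\cdot Q/M\le Q\cdot\opt$. \qed

\section{The Algorithm for Stochastic Submodular Cover}\label{sec:rounds}

We now prove Result~\ref{res:main} in the following form.

\begin{theorem}\label{thm:main}
For every integer $r\ge1$, the algorithm $\Rounds$ below is $r$-round adaptive, always reaches the value $Q$, and has expected cost at most $r\,Q^{1/r}(3+2\ln M)\cdot\opt$. A randomized implementation with at most twice this bound runs in time polynomial in $m$, $C$, $r$ and $\log Q$, given a value oracle for $f$ and samples from the distributions of the items.
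\end{theorem}

\subsection{The $r$-Round Adaptive Algorithm}\label{sec:alg}

Let $\theta_k:=Q^{1-k/r}$, so that $\theta_0=Q$ and $\theta_r=1$.

\begin{mdframed}
$\Rounds$. For $k=1,\ldots,r$:
\begin{enumerate}
\item Let $R$ be the set of values seen so far. Compute $\Greedy$ for the \emph{residual instance}, which consists of the function $f_R$ and the unpicked items.
\item Pick items in this order as long as the deficit is at least $\theta_k$. That is, use the threshold $\tau_k:=\lfloor Q-\theta_k\rfloor+1$.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
The final deficit is an integer smaller than $\theta_r=1$, so it is $0$.

Fix a round $k$ and condition on the history $H$ of the earlier rounds. If $\Delta(R)=0$, the round is free, so assume otherwise. The history involves only the values of picked items, so the unpicked items are still independent with their original distributions. The residual instance has maximum value $\Delta(R)\le\theta_{k-1}$. Its optimum is at most $\Ex[\cost(\OPT)\mid H]$, because we can simulate $\OPT$ and look up the values of the items already picked.

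Let $c_j$ and $d_j$ refer to the greedy order of the residual instance. Item $j$ is picked only if the deficit before it is at least $\theta_k$. By Markov's inequality, this has probability at most $d_j/\theta_k$. By Theorem~\ref{thm:order}, the expected cost of the round is at most
\[
\frac1{\theta_k}\sum_jc_jd_j\ \le\ (3+2\ln M)\cdot\frac{\theta_{k-1}}{\theta_k}\cdot\Ex[\cost(\OPT)\mid H].
\]
Since $\theta_{k-1}/\theta_k=Q^{1/r}$, averaging over $H$ and summing over the $r$ rounds gives the bound.
\end{proof}

\subsection{A Polynomial-Time Implementation}

For stochastic set cover, the gains can be computed exactly. If item $i$ covers element $u$ with probability $p_{iu}$, then $g_A(i)=\sum_up_{iu}\prod_{\ell\in A}(1-p_{\ell u})$. In general we estimate them by sampling.

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
Consider one call to $\Greedy$, with $Q$ and $\opt$ referring to its instance. As before, assume $d_1>0$, so that $1\le\opt\le M$. The call needs at most $m^2$ gains, each the mean of a random variable in $[0,Q]$. Replace each by the average of $O(M^6\log(2M))$ fresh samples. By Hoeffding's inequality, with probability at least $1-1/M$ all errors are at most $\varepsilon:=Q/(8M^3)$.

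Suppose this happens. When $d_j\ge Q/M$, Lemma~\ref{lem:item} gives $\rho\ge Q/(2M^3)=4\varepsilon$. As costs are at least $1$, the chosen item has true ratio at least $\rho-2\varepsilon\ge\rho/2$. Thus~\eqref{eq:step} holds for these indices with $4$ in place of $2$, and $\sum_jc_jd_j\le(5+4\ln M)\,Q\cdot\opt$. If some error is larger, the sum is still at most $MQ$. Its expectation is therefore at most $(6+4\ln M)\,Q\cdot\opt$. Now use this bound in place of Theorem~\ref{thm:order} in Section~\ref{sec:alg}, with the samples of earlier rounds included in $H$.
\end{proof}

\section{A Tight Bound for a Constant Number of Rounds}\label{sec:tight}

This section is a supplement to the main proof. It establishes Result~\ref{res:tight}.

\begin{theorem}\label{thm:tight}
For every $\theta>0$ there is an order of the items such that picking them as long as the deficit is at least $\theta$ has expected cost at most $32\,(Q/\theta)\cdot\opt$.
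\end{theorem}

If this order is used in Section~\ref{sec:alg}, round $k$ has expected cost at most $32\,Q^{1/r}\Ex[\cost(\OPT)\mid H]$ given $H$, and Result~\ref{res:tight} follows.

\paragraph{Overview.} The score of~\cite{GGN21} divides each gain by the current deficit, as in~\cite{AG11,INZ16}. Guided by Lemma~\ref{lem:item}, we divide by its square. We finish with the histogram argument of Feige, Lov\'asz and Tetali~\cite{FLT04}; related arguments for stochastic items appear in~\cite{INZ16,GGN21,ACN22}.

\subsection*{The Reweighted Greedy Order}

Run $\Greedy$ with $g_A(i)$ replaced by
\[
G_A(i):=\Ex\left[\mathbf 1[\Delta(X_A)\ge\theta]\cdot\frac{f_{X_A}(X_i)}{\Delta(X_A)^2}\right],
\]
where the expression in brackets is $0$ if $\Delta(X_A)<\theta$. Number the items in this order, and put
\[
\Delta_j:=\Delta(X_{[j-1]}),\qquad p_j:=\Pr(\Delta_j\ge\theta),\qquad s_j:=G_{[j-1]}(j).
\]
The expected cost is $\sum_jc_jp_j$. From now on we consider only indices with $p_j>0$.

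\begin{claim}\label{clm:tail}
For every $j$, we have $\sum_{\ell\ge j}s_\ell\le2p_j/\theta$.
\end{claim}

\begin{proof}
The left side is the expected sum of $(\Delta_\ell-\Delta_{\ell+1})/\Delta_\ell^2$ over those $\ell\ge j$ with $\Delta_\ell\ge\theta$. This sum is empty unless $\Delta_j\ge\theta$. Its last term is at most $1/\theta$. Each earlier term is at most $1/\Delta_{\ell+1}-1/\Delta_\ell$, and these bounds telescope to at most $1/\theta$.
\end{proof}

\begin{claim}\label{clm:price}
If $t\ge0$ and $\Pr(\cost(\OPT)>t)\le p_j/2$, then $c_jp_j\le8Q\,t\,s_j$.
\end{claim}

\begin{proof}
Let $A:=[j-1]$. Throughout this proof, condition on $\Delta(X_A)\ge\theta$. Each item outside $A$ keeps its distribution and remains independent of all the other items. Stop $\OPT$ just before its cost would exceed $t$. For this truncated algorithm and the conditional distribution, define $S$, $T$, $w_i$ and the independent copies as in Lemma~\ref{lem:item}. Let $I$ be the indicator of $f(S\cup T)=Q$. Then $\Ex[I]\ge1/2$ and $\sum_iw_ic_i\le t$. For fixed $R$ let $h(R):=\Ex[f_R(T)]$. By~\eqref{eq:upper} and the greedy choice,
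\[
\Ex\left[\frac{h(S)}{\Delta(S)^2}\right]\le\sum_{i\notin A}w_i\,\frac{G_A(i)}{p_j}\le\frac{t\,s_j}{c_jp_j}.
\]
Inequality~\eqref{eq:lower} holds whenever the $k$-th copy has $I_k=1$, and its left side is never negative. So, given the $k$-th copy, $f_{U_k}(T_k)$ has mean at least $I_k\cdot(\Delta(S_k)-(k-1)h(S_k))^+$, where $x^+:=\max\{x,0\}$. Summing over all $k\ge1$ and comparing the sum with an integral,
\[
Q\ \ge\ \Ex\Big[I\sum_{k\ge0}\big(\Delta(S)-k\,h(S)\big)^+\Big]\ \ge\ \Ex\left[I\cdot\frac{\Delta(S)^2}{2h(S)}\right].
\]
(The first inequality forces $h(S)>0$ when $I=1$, and terms with $I=0$ are read as $0$.) By Cauchy--Schwarz,
\[
\frac14\le\Ex[I]^2\le\Ex\left[I\cdot\frac{\Delta(S)^2}{h(S)}\right]\cdot\Ex\left[\frac{h(S)}{\Delta(S)^2}\right]\le2Q\cdot\frac{t\,s_j}{c_jp_j}.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:tight}}

Claim~\ref{clm:price} with $t=M$ shows that $s_j>0$. Let $t_j:=c_jp_j/(8Qs_j)$. Given $t\ge0$, let $j$ be the first index with $t_j>t$, if there is one. Claim~\ref{clm:price} gives $p_j<2\Pr(\cost(\OPT)>t)$, so by Claim~\ref{clm:tail},
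\[
\sum_{\ell:\,t_\ell>t}s_\ell\le\frac4\theta\,\Pr(\cost(\OPT)>t).
\]
This also holds if there is no such index. Integrating over $t$,
\[
\sum_\ell c_\ell p_\ell=8Q\sum_\ell s_\ell t_\ell=8Q\int_0^\infty\sum_{\ell:\,t_\ell>t}s_\ell\;dt\le\frac{32Q}{\theta}\cdot\opt,
\]
which proves the theorem. \qed

\end{document}
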